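\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}

\begin{document}

\title[A knot with irreducible Heegaard surfaces of every genus]{A tunnel number one knot with irreducible Heegaard surfaces of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}
\keywords{knots, Heegaard surfaces, tunnel number, strong irreducibility}

\begin{abstract}
We construct infinitely many hyperbolic knots of tunnel number one in the $3$-sphere whose exteriors have a strongly irreducible Heegaard surface of every genus $g\geq 2$.
These surfaces stay strongly irreducible after every non-trivial Dehn surgery.
In particular, there are hyperbolic homology spheres of Heegaard genus two with irreducible Heegaard surfaces of every genus $g\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns Heegaard surfaces of knot exteriors in the $3$-sphere or, equivalently, systems of unknotting tunnels.
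Every such surface comes from an irreducible one by stabilizations, so a classification has to begin with the genera in which irreducible ones occur.
The minimal genus always occurs, and little is known about the others.
(See the survey \cite{Moriah}, and Section~\ref{preliminaries} for terminology.)

For some knots, no other genus occurs.
This is the case for torus knots (see \cite[Section~4]{Moriah}), and Kobayashi \cite{Kobayashi2} proved it for $2$-bridge knots.
In view of the latter result, Lee \cite{Lee} asked whether the exterior of a tunnel number one knot can have an irreducible Heegaard surface of genus three.
Moriah--Sedgwick \cite{Moriah-Sedgwick} conjectured that certain twisted torus knots have such a surface.

For closed $3$-manifolds, on the other hand, the genus can be unbounded.
Casson--Gordon found surgeries on pretzel knots with strongly irreducible Heegaard surfaces of arbitrarily high genus (see \cite[Appendix]{Moriah-Schultens}).
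Further examples are due to Kobayashi \cite{Kobayashi1}, Lustig--Moriah \cite{Lustig-Moriah} and Moriah--Schleimer--Sedgwick \cite{MSS}, and Li \cite{Li} proved that all such manifolds are Haken.
Jang--Kobayashi--Ozawa--Takao \cite{JKOT} carried the phenomenon over to bridge spheres, by finding knots with strongly irreducible bridge spheres of arbitrarily high bridge number.
We know of no earlier example in the literature of a knot exterior in $S^3$, of any tunnel number, with irreducible Heegaard surfaces of unbounded genus, nor of a closed example of Heegaard genus two.

Here we give knots which provide both.
Write $S^3=U^-\cup (T\times [-1,3])\cup U^+$, where $T$ is a torus and $U^-,U^+$ are solid tori attached to $T\times \{-1\}$, $T\times \{3\}$.
Identify $H_1(T)$ with ${\mathbb Z}^2$ so that a curve of class $(a,b)$ runs $a$ times around $U^+$ and $b$ times around $U^-$.
Let $N_1,N_2\subset T$ be annuli whose cores have the classes $(1,2)$, $(3,4)$, let $\Delta $ be a disk in the interior of $N_1\cap N_2$, and let $\alpha _0$ be an arc in the interior of $\Delta $ from a point $p_1$ to a point $p_2$.
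For $i\in \{1,2\}$, choose an embedded arc $\alpha _i$ from $p_1$ to $p_2$ in the interior of $N_i$ such that the loop $\alpha _i\alpha _0^{-1}$ is homotopic in $N_i$ to twice the core; a spiral will do.
Let $O\subset N_1$ be the boundary of a regular neighborhood of $\alpha _1$, and $\varphi $ be the Dehn twist along $O$.
For each integer $q$, we define a knot by
\begin{equation*}
K_q=\left( \alpha _2\times \{\tfrac52\}\right) \cup \left( \{p_1,p_2\}\times [-\tfrac12,\tfrac52]\right) \cup \left( \varphi ^q(\alpha _0)\times \{-\tfrac12\}\right) .
\end{equation*}

\begin{Thm}\label{main}
The knots $K_q$ are pairwise inequivalent.
If $|q|\geq 6$, then $K_q$ has tunnel number one, and its exterior has a strongly irreducible Heegaard surface of genus $g$ for every integer $g\geq 2$.
Moreover, every non-trivial Dehn surgery on such a knot yields a manifold of Heegaard genus two in which all of these surfaces are strongly irreducible.
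\end{Thm}
\noindent
The case $g=3$ answers Lee's question.
The tunnel number and the range of genera cannot be improved, and the trivial surgery has to be excluded by Waldhausen's theorem \cite{Waldhausen}.

The second theorem shows that essential tori play no part in this behavior.
\begin{Thm}\label{hyperbolic}
The arcs $\alpha _1,\alpha _2$ can be chosen so that $K_q$ is hyperbolic for every $q\neq 0$.
\end{Thm}
\noindent
For such a knot with $|q|\geq 6$, all but finitely many of the $(1/n)$-surgeries are hyperbolic \cite{Thurston}.
They are homology spheres of Heegaard genus two with strongly irreducible Heegaard surfaces of every genus $g\geq 2$.

The plan of the proof comes from \cite{JKOT}.
There, one fixed trivial knot lies on infinitely many bridge spheres of a knot.
Twisting along it keeps the ambient manifold equal to $S^3$, and a theorem of Casson--Gordon makes all the spheres strongly irreducible at once.
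We twist in the same way, but we keep the bridge number equal to one and let the genus grow, by Haken sums of the kind studied in \cite{MSS}.
The summand is a surface of genus two, modelled on those which Eudave-Mu\~noz \cite{EM1,EM2} constructed in the exteriors of tunnel number one knots.
We reduce the hypothesis of Casson--Gordon's theorem to a condition on the homotopy classes of two loops (Section~\ref{loops}).
We verify that condition through the $2$-connectedness of Whitehead graphs (Section~\ref{proof_main}), which plays the role of the $2$-connected condition of \cite{JKOT}.
Theorem~\ref{hyperbolic} follows from a distance estimate (Section~\ref{proof_hyperbolic}).

\section{Heegaard surfaces and $1$-bridge surfaces}\label{preliminaries}

This section fixes the terminology and collects the standard facts that we need.

\subsection{Heegaard surfaces}\label{heegaard}

A {\it Heegaard surface} of a closed orientable $3$-manifold splits it into two handlebodies.
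A Heegaard surface of a knot exterior splits it into a handlebody and a compression body, the latter being a collar of the boundary torus with $1$-handles attached.
The {\it Heegaard genus} is the least genus of a Heegaard surface, and the {\it tunnel number} of a knot is the Heegaard genus of its exterior minus one.

An {\it essential disk} of one of the two sides is a properly embedded disk bounded by an essential curve of the Heegaard surface.
The surface is {\it reducible} if the two sides have essential disks with the same boundary, and {\it irreducible} otherwise.
It is {\it weakly reducible} if the two sides have disjoint essential disks, and {\it strongly irreducible} otherwise.
A strongly irreducible surface of genus at least two is irreducible and is not a stabilization.

Suppose that a closed manifold $M$ has a strongly irreducible Heegaard surface of genus at least two.
Then $M$ is irreducible \cite{Haken}, and it is neither $S^3$ nor a lens space \cite{Waldhausen,Bonahon-Otal}.
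Any Heegaard surface of $M$ of genus two therefore has minimal genus and is irreducible.
It is also strongly irreducible, since in genus two weak reducibility implies reducibility.

An element of a free group is {\it primitive} if it belongs to a basis.
A simple closed curve on the boundary of a handlebody represents a primitive element if and only if it meets some essential disk transversely in one point (see \cite{Gordon}).
A compact orientable irreducible $3$-manifold with non-empty boundary and free fundamental group is a handlebody (see \cite[Chapter~5]{Hempel}).

\subsection{$1$-bridge surfaces}\label{bridge}

Let $\Sigma $ be a closed surface which divides $S^3$ into two parts $V^+,V^-$ and meets a knot $K$ transversely in two points.
For $\varepsilon \in \{+,-\}$, let $\tau ^\varepsilon =K\cap V^\varepsilon $.
A {\it bridge disk} of $\tau ^\varepsilon $ is a disk in $V^\varepsilon $ bounded by $\tau ^\varepsilon $ and an arc in $\Sigma $.
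We call $\Sigma $ a {\it $1$-bridge surface} of $K$ if $V^+,V^-$ are handlebodies and $\tau ^+,\tau ^-$ have bridge disks.

Let $N$ be a regular neighborhood of $K$ meeting $\Sigma $ in two meridian disks.
Let $E^\varepsilon $ be the closure of $V^\varepsilon \setminus N$, and $m^\varepsilon $ be the core of the annulus $E^\varepsilon \cap N$.
A disk in $E^\varepsilon $ meeting $m^\varepsilon $ once extends to a bridge disk.
Thus $\Sigma $ is a $1$-bridge surface if and only if each $E^\varepsilon $ is a handlebody in which $m^\varepsilon $ is primitive.

In that case, we call $\widehat{\Sigma }=\partial E^-$ the {\it tubed surface} of $\Sigma $.
Its genus exceeds that of $\Sigma $ by one.
If we form the exterior of $K$ with a neighborhood smaller than $N$, then $\widehat{\Sigma }$ is a Heegaard surface of the exterior, and hence of every manifold obtained by a Dehn surgery on $K$.
In the surgered manifold, it bounds the handlebodies
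\begin{equation*}
H^-=E^-\quad \text{and}\quad H^+=E^+\cup N',
\end{equation*}
where $N'$ is the solid torus that replaces $N$.
If the surgery is non-trivial, then $m^+$ represents $t^n$ for a generator $t$ of $\pi _1(N')$ and an integer $n\geq 1$.

\section{Filling loops and a twisting criterion}\label{loops}

We call an element $w$ of a non-trivial finitely generated free group $F$ {\it filling} if the only free factor of $F$ containing $w$ is $F$ itself.
This property depends only on the conjugacy class of $w^{\pm 1}$, so it makes sense for loops in a handlebody.
In an infinite cyclic group, it just means that $w\neq 1$.
The goal of this section is the following criterion.

\begin{Thm}\label{criterion}
Let $\Sigma $ be a $1$-bridge surface of positive genus of a knot $K$, let $\alpha $ be an embedded arc in $\Sigma $ joining the two points of $K\cap \Sigma $, and let $O$ be the boundary of a regular neighborhood of $\alpha $ in $\Sigma $.
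Suppose that
\begin{enumerate}
\item the loop $\alpha \cup \tau ^\varepsilon $ is filling in $\pi _1(V^\varepsilon )$ for each $\varepsilon \in \{+,-\}$, and
\item some essential disk of $V^+$ is disjoint from $K$ and from some bridge disk of $\tau ^-$.
\end{enumerate}
Let $K'\subset S^3$ be the image of $K$ under the $(1/q)$-surgery on the trivial knot $O$, where $|q|\geq 6$.
Then the image of $\widehat{\Sigma }$ is a strongly irreducible Heegaard surface of the exterior of $K'$, and of every manifold obtained by a non-trivial Dehn surgery on $K'$.
\end{Thm}

\noindent
We deduce it from the following theorem of Casson--Gordon, whose proof appears in \cite[Appendix, Theorem~A]{Moriah-Schultens}.
\begin{quote}
{\it Let $O$ be a simple closed curve on a weakly reducible Heegaard surface of a closed orientable $3$-manifold, such that the complement of $O$ in the surface is incompressible in both handlebodies.
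If $|q|\geq 6$, then the surface is strongly irreducible in the manifold obtained by the $(1/q)$-surgery on $O$.}
\end{quote}
Here the framing of $O$ is given by the surface, so the surgery reglues the two handlebodies by $q$ Dehn twists along $O$.

We first record two facts about filling elements.
By the Kurosh subgroup theorem, a free factor of $F$ meets any subgroup $L$ of $F$ in a free factor of $L$.
Hence:
\begin{itemize}
\item[($*$)] If $w$ is filling in a subgroup $L$ of $F$, then every free factor of $F$ which contains $w$ contains $L$.
\end{itemize}

The second fact is that a word of the form
\begin{equation}\label{word}
x_1^{e_1}\cdots x_k^{e_k}[a_1,b_1]\cdots [a_l,b_l]\qquad (k+l\geq 1,\ |e_i|\geq 2)
\end{equation}
is filling in the free group on the letters $x_i,a_i,b_i$.
This is clear in rank one, so suppose that the rank is at least two.
The {\it Whitehead graph} of a cyclically reduced word has the letters and their inverses as vertices, and has an edge from $y$ to $z^{-1}$ for each cyclic subword $yz$.
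If this graph is $2$-connected, that is, connected and without a cut vertex, then the word is filling \cite{Whitehead,Stallings}.
Each block $x_i^{e_i}$ or $[a_i,b_i]$ of (\ref{word}) contributes a path through all the vertices belonging to that block, running from the inverse of its first letter to its last letter.
The edges between cyclically consecutive blocks join these paths into a cycle through all the vertices.
The graph is therefore $2$-connected.

We now prove Theorem~\ref{criterion}.
Let $M'$ be obtained by a non-trivial surgery on $K'$.
The surgery on $O$ takes a meridian of $K$ to a meridian of $K'$.
Thus $M'$ results from the $(1/q)$-surgery on $O$ in a manifold $M=H^+\cup H^-$ obtained by a non-trivial surgery on $K$.
We take $N$ disjoint from $O$, so that $O$ lies on $\widehat{\Sigma }$.
The framing given by $\widehat{\Sigma }$ agrees with the one given by the disk which $O$ bounds in $\Sigma $.

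The surface $\widehat{\Sigma }$ is weakly reducible in $M$.
Indeed, the essential disk in condition (2) is an essential disk of $H^+$, and the bridge disk restricts to an essential disk of $H^-$ disjoint from it.

We claim that $O$ is filling in $F=\pi _1(H^\varepsilon )$ for each $\varepsilon $.
Write $m$ for $m^\varepsilon $.
There are a primitive element $t\in F$ and an integer $n\geq 1$ such that
\begin{equation*}
m=t^n\quad \text{and}\quad F/\langle \!\langle t\rangle \!\rangle =\pi _1(V^\varepsilon ).
\end{equation*}
For $\varepsilon =-$, take $t=m$.
For $\varepsilon =+$, take the generator $t$ of $\pi _1(N')$; since $m$ belongs to a basis of $\pi _1(E^+)$, replacing $m$ by $t$ in that basis gives a basis of $F$.

The curve $O$ bounds a once-punctured torus in $\partial E^\varepsilon $, made of a twice-punctured disk around $\alpha $ and the annulus $E^\varepsilon \cap N$.
Hence $O$ represents a commutator $[u,m]$, where $u$ runs along $\alpha $ and then once across the annulus.
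The image of $u$ in $\pi _1(V^\varepsilon )$ is the loop $\alpha \cup \tau ^\varepsilon $, which is non-trivial by condition (1).
So $u$ does not lie in $\langle t\rangle $, the centralizer of $m$, and $u,m$ freely generate a subgroup $L$.
The element $[u,m]$ is filling in $L$, being of the form (\ref{word}).

Now let $F=F_1*F_2$ with $[u,m]\in F_1$.
By ($*$), the factor $F_1$ contains $u$ and $m$.
By ($*$) applied to $t^n\in \langle t\rangle $, it contains $t$.
Since $\langle t\rangle $ is a free factor of $F$, we have $F_1=\langle t\rangle *F_0$ for some $F_0$.
Then $\pi _1(V^\varepsilon )=F_0*F_2$, and the image of $u$ lies in $F_0$.
Condition (1) forces $F_2$ to be trivial, which proves the claim.

If an essential disk of $H^\varepsilon $ were disjoint from $O$, then cutting along it would show that $O$ lies in a proper free factor of $\pi _1(H^\varepsilon )$.
By the claim, $O$ is essential and $\widehat{\Sigma }\setminus O$ is incompressible in both handlebodies.
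Casson--Gordon's theorem now shows that the image of $\widehat{\Sigma }$ is strongly irreducible in $M'$.
It is then strongly irreducible in the exterior of $K'$ as well, because disjoint essential disks there would be disjoint essential disks in $M'$.
This proves Theorem~\ref{criterion}.

\section{Proof of Theorem~\ref{main}}\label{proof_main}

We construct $1$-bridge surfaces $\Sigma _1,\Sigma _2,\ldots $ of the single knot $K_0$, all containing $N_1\times \{0\}$, and apply Theorem~\ref{criterion} to each of them with $\alpha =\alpha _1$.

We identify $T$ with the level torus $\Sigma _0=T\times \{0\}$.
It is a $1$-bridge surface of every $K_q$, with the bridge disks $\alpha _2\times [0,\frac52]$ and $\varphi ^q(\alpha _0)\times [-\frac12,0]$.
Since $\varphi $ is supported in a disk, it extends over the solid torus below $\Sigma _0$, by a map which equals $\varphi \times {\rm id}$ on $T\times [-1,0]$.
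Hence $K_q$ is the image of $K_0$ under the $(\pm 1/q)$-surgery on $O$, where the sign depends only on the direction of $\varphi $.
Let $\tau ^+$ and $\tau ^-$ be the arcs of $K_0$ above and below $\Sigma _0$.

The knots $K_q$ are distinguished by the coefficient of $z^2$ in the Conway polynomial.
The two strands of $K_0$ pass through the disk bounded by $O$ in opposite directions.
Thus $K_{q+1}$ and $K_q$ differ by one crossing change, and the oriented smoothing of that crossing is the link formed by the loops $\alpha _1\cup \tau ^+$ and $\alpha _1\cup \tau ^-$, pushed to the two sides of $\Sigma _0$.
By the skein relation, the coefficient changes by the linking number of this link, with a sign independent of $q$.
Up to orientation, the first loop has the class $2(1,2)-2(3,4)$ and runs $-4$ times around $U^+$, and the second has the class $2(1,2)$ and runs $4$ times around $U^-$.
The linking number is $\pm 16$, so the knots are pairwise inequivalent.

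The knot $K_0$ lies in the interior of the genus two handlebody
\begin{equation*}
A=(N_1\times [-1,1])\cup (\Delta \times [1,2])\cup (N_2\times [2,3]).
\end{equation*}
Let $S=\partial A$, and let $B$ be the closure of $S^3\setminus A$.
The torus $\Sigma _0$ cuts $A$, $B$, $S$ into upper parts $A^+$, $B^+$, $S^+$ and lower parts $A^-$, $B^-$, $S^-$.
It meets $S$ in the two components $c_0,c_1$ of $\partial N_1$.
The surface $S^-$ is an annulus and $S^+$ is a twice-punctured torus, and each has the boundary $c_0\cup c_1$.

We examine the inner pieces $A^\pm $.
Let $\gamma _i$ denote the core of $N_i$, based in $\Delta $.
Then $\pi _1(A^-)$ is generated by $\gamma _1$, and $\pi _1(A^+)$ is freely generated by $\gamma _1,\gamma _2$.
The loops $\alpha _1\cup \tau ^-$ and $\alpha _1\cup \tau ^+$ represent $\gamma _1^2$ and $\gamma _1^2\gamma _2^{-2}$, which have the form (\ref{word}).
Hence:
\begin{itemize}
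\item[(A1)] The loop $\alpha _1\cup \tau ^\varepsilon $ is filling in $\pi _1(A^\varepsilon )$.
\end{itemize}
Next, let $\sigma $ be a spanning arc of $N_1$ disjoint from $\Delta $.
The disks $\sigma \times [-1,0]\subset A^-$ and $\sigma \times [0,1]\subset A^+$ miss $K_0$, and each meets each of $c_0,c_1$ once.
The first cuts $A^-$ into a ball in which $\tau ^-$ is boundary parallel.
The second cuts $A^+$ into a solid torus, consisting of $N_2\times [2,3]$ and a collar on the disk $\Delta \times \{2\}$ which $\tau ^+$ crosses in two vertical arcs.
The disk $\alpha _2\times [2,\frac52]$ shows that $\tau ^+$ is boundary parallel in this solid torus.
Hence:
\begin{itemize}
\item[(A2)] The group $\pi _1(A^\varepsilon \setminus K_0)$ is free, and for each $i\in \{0,1\}$ it has a basis containing a meridian of $K_0$ and an element represented by $c_i$.
\end{itemize}

We turn to the outer pieces $B^\pm $.
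In each of them, $c_0$ and $c_1$ are homotopic to the core of the annulus $T\setminus N_1$.
The piece $B^-$ deformation retracts to $U^-$, around which this core runs twice.
The piece $B^+$ deformation retracts to the union of $U^+$ and the once-punctured torus $T\setminus {\rm int}\,\Delta $, joined along the core of $T\setminus N_2$.
The group of the punctured torus has a basis $\lambda ,\delta $, where $\lambda $ is the latter core, of class $(3,4)$, and $\delta $ has the class $(-1,-1)$.
By van Kampen's theorem, $\pi _1(B^+)$ is freely generated by $\delta $ and a generator $x$ of $\pi _1(U^+)$, and $\lambda =x^3$.
A non-separating simple closed curve in a once-punctured torus is determined up to isotopy by its homology class.
Since $(1,2)=(3,4)+2(-1,-1)$, the core of $T\setminus N_1$ represents $\lambda \delta ^2$.
Hence:
\begin{itemize}
\item[(B)] Each of $c_0,c_1$ represents the square of a generator in $\pi _1(B^-)\cong {\mathbb Z}$, and represents $x^3\delta ^2$ in the free group $\pi _1(B^+)=\langle x,\delta \rangle $.
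\end{itemize}

We now define $\Sigma _j$ for each $j\geq 1$, by winding $\Sigma _0$ around $S$.
Choose a collar $S\times [0,1]$ of $S=S\times \{0\}$ in $B$ which meets $\Sigma _0$ in $(c_0\cup c_1)\times [0,1]$.
Removing this collar does not affect (B), and from here on $B^\pm $ denote the smaller pieces.
Choose a map $f:S\rightarrow {\mathbb R}/2{\mathbb Z}$ which sends $c_0$ to $0$ and $c_1$ to $1$, is a submersion near these curves, and sends the interiors of $S^+$ and $S^-$ into $(0,1)$ and $(1,2)$, respectively.
Let $\Sigma _j$ be obtained from $\Sigma _0$ by replacing $(c_0\cup c_1)\times [0,1]$ with the surface
\begin{equation*}
\{(y,s)\in S\times [0,1]\mid f(y)+js\in \{0,1\}\},
\end{equation*}
which has the same boundary.
This is a Haken sum of $\Sigma _0$ and $j$ copies of $S$, and $\chi (\Sigma _j)=-2j$.

The collar is divided into the part $C^+$ where $f(y)+js\in [0,1]$ and the part $C^-$ where $f(y)+js\in [1,2]$.
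The part $C^\varepsilon $ meets $S\times \{0\}$ in $S^\varepsilon \times \{0\}$ and meets $S\times \{1\}$ in $S^{\varepsilon '}\times \{1\}$, where $\varepsilon '=(-1)^j\varepsilon $.
So $\Sigma _j$ divides $S^3$ into
\begin{equation*}
V_j^\varepsilon =A^\varepsilon \cup C^\varepsilon \cup B^{\varepsilon '}\qquad (\varepsilon \in \{+,-\}),
\end{equation*}
and $K_0\cap V_j^\varepsilon =\tau ^\varepsilon $.

To compute the fundamental groups, lift $f$ to a function $\tilde f:\tilde S\rightarrow {\mathbb R}$ on the associated infinite cyclic cover.
The surface $\tilde S$ is a chain of pieces $\tilde f^{-1}([i,i+1])$, which are alternately copies of $S^+$ and $S^-$, and consecutive pieces meet in one circle.
The part $C^+$ lifts homeomorphically to
\begin{equation*}
\{(y,s)\in \tilde S\times [0,1]\mid 0\leq \tilde f(y)+js\leq 1\}.
\end{equation*}
This is the region between the graphs of two functions on $\tilde f^{-1}([-j,1])$, a chain of $j+1$ pieces.
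The projection onto the chain is a homotopy equivalence, and it identifies $C^+\cap A^+$ and $C^+\cap B^{\varepsilon '}$ with the two end pieces.
The same description applies to $C^-$, with all values shifted by one.

Consequently, $V_j^\varepsilon $ is homotopy equivalent to $A^\varepsilon \cup P\cup B^{\varepsilon '}$, where $P$ is the chain of the $j-1$ middle pieces, or an annulus if $j=1$.
The surface $P$ is connected and orientable and has two boundary components.
One of them is attached to $c_0$ or $c_1$ in $A^\varepsilon $, and the other to $c_0$ or $c_1$ in $B^{\varepsilon '}$.
The same holds after deleting $K_0$ from $V_j^\varepsilon $ and $A^\varepsilon $.

Let $\Pi =\pi _1(P\cup B^{\varepsilon '})$, let $w\in \Pi $ be represented by the boundary component of $P$ attached to $A^\varepsilon $, and let $l$ be the genus of $P$.
The group $\Pi $ is the free product of $\pi _1(B^{\varepsilon '})$ and a free group of rank $2l$.
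By (B), it has a basis in which
\begin{equation*}
w=x^2[a_1,b_1]\cdots [a_l,b_l]\quad \text{or}\quad w=x^3\delta ^2[a_1,b_1]\cdots [a_l,b_l].
\end{equation*}
Both words have the form (\ref{word}), so $w$ is filling in $\Pi $.
Van Kampen's theorem gives the amalgamated products
\begin{equation}\label{amalgam}
\pi _1(V_j^\varepsilon )=\pi _1(A^\varepsilon )*_{\langle w\rangle }\Pi ,\qquad
\pi _1(V_j^\varepsilon \setminus K_0)=\pi _1(A^\varepsilon \setminus K_0)*_{\langle w\rangle }\Pi .
\end{equation}

The surface $\Sigma _j$ is a $1$-bridge surface of $K_0$ of genus $j+1$.
Indeed, by (A2), the second amalgamation in (\ref{amalgam}) identifies $w$ with a member of a basis which also contains a meridian.
Hence $\pi _1(V_j^\varepsilon \setminus K_0)$ is free and the meridian is primitive in it.
The exterior of $\tau ^\varepsilon $ in $V_j^\varepsilon $ is irreducible, because its complement in $S^3$ is connected.
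It is therefore a handlebody, and Subsection~\ref{bridge} applies.
The genus is read off from $\chi (\Sigma _j)=-2j$.

Condition (1) of Theorem~\ref{criterion} holds for $\Sigma _j$ and $\alpha _1$.
To see this, consider a free factor of $\pi _1(V_j^\varepsilon )$ containing the element $\alpha _1\cup \tau ^\varepsilon $ of the subgroup $\pi _1(A^\varepsilon )$.
By (A1) and ($*$), it contains $\pi _1(A^\varepsilon )$, and in particular $w$.
By ($*$) again, it contains $\Pi $.
It is thus the whole group, by (\ref{amalgam}).

Condition (2) holds as well.
Let $\omega $ be an arc in $N_1$ with both endpoints on $c_1$ which cuts off a disk containing $\Delta $ in its interior.
The disk $\omega \times [0,1]\subset A^+$ meets $S^+$ in an arc $\omega '$ with both endpoints on $c_1$.
We have $0<f<1$ on the interior of $\omega '$ and $f=1$ at its endpoints.
Adding the disk
\begin{equation*}
\{(y,s)\mid y\in \omega ',\ 0\leq s\leq (1-f(y))/j\}\subset C^+
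\end{equation*}
to $\omega \times [0,1]$, we obtain a properly embedded disk $D$ in $V_j^+$.
It separates $N_2\times [2,3]$ from $c_0$.
Since $\gamma _2$ and $\gamma _1$ are non-trivial in $\pi _1(V_j^+)$ by (\ref{amalgam}), neither side of $D$ is a ball, and $D$ is essential.
It is disjoint from $K_0$ and from the bridge disk $\alpha _0\times [-\frac12,0]$ of $\tau ^-$.

Now let $|q|\geq 6$, and let $M$ be obtained by a non-trivial surgery on $K_q$.
The link $K_0\cup O$ does not involve $j$.
So Theorem~\ref{criterion} shows, for every $j\geq 1$, that the image of the tubed surface of $\Sigma _j$ is a strongly irreducible Heegaard surface of genus $j+2$ of the exterior of $K_q$ and of $M$.

It remains to treat genus two.
The tubed surface of $\Sigma _0$, regarded as a $1$-bridge surface of $K_q$, is a Heegaard surface of genus two of the exterior and of $M$.
By Subsection~\ref{heegaard}, it has minimal genus and is strongly irreducible in $M$.
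It therefore has the same two properties in the exterior, and $K_q$ has tunnel number one.
This proves Theorem~\ref{main}.

\section{Proof of Theorem~\ref{hyperbolic}}\label{proof_hyperbolic}

We show that the $1$-bridge surface $\Sigma _0$ of $K_q$ has distance at least three when $\alpha _1$ and $\alpha _2$ are complicated enough.

Let $T^*=T\setminus \{p_1,p_2\}$.
In this section, a {\it curve} is an essential non-peripheral simple closed curve in $T^*$, taken up to isotopy.
An {\it upper} or {\it lower curve} is one that bounds a disk disjoint from $K_q$ in the solid torus above or below $\Sigma _0$, respectively.
The {\it distance} of $\Sigma _0$ is the least $n$ for which there is a sequence of $n+1$ curves, beginning with an upper curve and ending with a lower curve, in which consecutive curves are disjoint.
Bachman--Schleimer \cite{Bachman-Schleimer} proved that the distance is at most $2g+b$ if the knot exterior contains an essential surface of genus $g$ with $b$ boundary components.
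Distance at least three thus excludes essential disks, annuli and tori, and the knot is then hyperbolic \cite{Thurston}.

For an arc $\beta $ in $T$ joining $p_1$ to $p_2$, let $[\beta ]$ denote the boundary of its regular neighborhood.
Put $\beta _q=\varphi ^q(\alpha _0)$.
Choose a meridian $\mu ^+$ of the upper solid torus disjoint from $\alpha _2$, and a meridian $\mu ^-$ of the lower solid torus disjoint from $\beta _q$.
These are an upper and a lower curve, respectively.

Every upper curve is disjoint from $\mu ^+$, and every lower curve is disjoint from $\mu ^-$.
This is known (see \cite{Saito}), and we recall the argument.
Suppose that an upper curve $c$ meets $\mu ^+$ minimally and non-trivially.
Cut $T^*$ along $\mu ^+$, producing two boundary circles $\mu ',\mu ''$.
An outermost subdisk of the disk bounded by $c$, cut off by the disk bounded by $\mu ^+$, gives an essential subarc of $c$ with both ends on one of them, say $\mu '$.
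This subarc does not separate $p_1$ from $p_2$, since the subdisk misses the knot.
So it separates $\mu ''$ from both punctures, and no essential subarc of $c$ has both ends on $\mu ''$.
Then $c$ has more points on $\mu '$ than on $\mu ''$, which is absurd.
The argument for lower curves is the same.

We measure the complexity of $\alpha _i$ in the four-holed sphere $Z_i=N_i\setminus \{p_1,p_2\}$.
Its curve graph is the Farey graph, whose distance we denote by $d_i$.
The only curve which can be isotoped off $Z_i$ is the core $\ell _i$ of the annulus $T\setminus N_i$.
Every other curve has a non-empty subsurface projection to $Z_i$, and the projections of two disjoint curves have a union of diameter at most a universal constant $R$ \cite[Section~2]{Masur-Minsky}.
Hence, if two non-peripheral curves of $Z_i$ are joined by a sequence of $n+1$ consecutively disjoint curves none of which is $\ell _i$, then their $d_i$-distance is at most $nR$.

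We can choose the arcs so that
\begin{equation}\label{far}
d_i([\alpha _0],[\alpha _i])>8R+1\qquad (i\in \{1,2\}).
\end{equation}
Start with any arc $\alpha _i$ allowed in Section~\ref{introduction}.
The curves $[\alpha _0]$ and $[\alpha _i]$ are distinct, so the Dehn twists along them act on the Farey graph as parabolic elements of ${\rm PSL}_2({\mathbb Z})$ with distinct fixed points.
The group which they generate contains a hyperbolic element, and so has unbounded orbits.
Each twist fixes $p_1,p_2$ and is supported in a disk in $N_i$.
It therefore preserves the homotopy class in $N_i$ of every arc from $p_1$ to $p_2$.
Thus all images of $\alpha _i$ under this group are allowed, and one of them satisfies (\ref{far}).

For $q\neq 0$, it follows that
\begin{equation}\label{far2}
d_1([\alpha _0],[\beta _q])>8R.
\end{equation}
Label the vertices of the Farey graph by ${\mathbb Q}\cup \{\infty \}$ so that $O=[\alpha _1]$ is $\infty $.
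Then $\varphi $ acts as a translation by $\pm 2$, so some integer $k$ lies strictly between $[\alpha _0]$ and $[\beta _q]$.
Every path between these two vertices passes through $k$ or $\infty $.
Since $k$ is adjacent to $\infty $, the path has length at least $d_1([\alpha _0],\infty )-1$, which gives (\ref{far2}).

Now assume that $q\neq 0$ and that the distance of $\Sigma _0$ is at most two.
Then some curve $c$ is disjoint from an upper curve $c^+$ and from a lower curve $c^-$.
Consecutive curves are disjoint in the sequence
\begin{equation*}
[\alpha _0],\ \ell _2,\ [\alpha _2],\ \mu ^+,\ c^+,\ c,\ c^-,\ \mu ^-,\ [\beta _q].
\end{equation*}
By (\ref{far2}), one of its terms is $\ell _1$.
In $H_1(T)$, the curves $\ell _1$ and $\ell _2$ have the classes $\pm (1,2)$ and $\pm (3,4)$, while every term other than $\ell _2$ and $c$ has the class $0$, $\pm (1,0)$ or $\pm (0,1)$.
Hence $c=\ell _1$.
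But then consecutive curves are disjoint in the sequence
\begin{equation*}
[\alpha _2],\ \mu ^+,\ c^+,\ \ell _1,\ [\alpha _0],
\end{equation*}
and none of its terms is $\ell _2$.
This gives $d_2([\alpha _0],[\alpha _2])\leq 4R$, contrary to (\ref{far}).
So the distance is at least three and $K_q$ is hyperbolic, which proves Theorem~\ref{hyperbolic}.

\end{document}
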